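\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\hq}{\widehat{q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\title{Global uniqueness for the Schr\"odinger problem\\ with measurements at a single well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Schr\"odinger potential in a rectangle or a three dimensional box is shown to
be determined by one scalar function of time, the heat kernel at a single
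interior point. For almost every point, uniqueness holds for all real potentials
that are known either near that point or near the boundary. The potentials can be
of any size. They need only be bounded in two dimensions, and Sobolev regularity
above $3/2$ is enough in three. The proof averages the forward Born series over
a set of high frequencies, chosen so that only the scattering along one line of
the dual lattice survives. This reduces the problem exactly to one dimensional
inverse problems. As an application, a single well determines the hydraulic
conductivity and the storage coefficient of a box shaped aquifer of constant
diffusivity, at any contrast.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study the recovery of a real potential $q$ in a box
$\Omega=(0,L_1)\times\cdots\times(0,L_d)$, $d\in\{2,3\}$, from the response to
one source, measured where the source is applied. For a source term $\phi$ and a
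frequency $\omega>0$, the field and the measurement are
\begin{equation}\label{eq:data}
\left\{
\begin{aligned}
-\Delta u+(q+i\omega)u&=\phi &&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\qquad D_q(\omega)=\int_\Omega \phi\,u .
\end{equation}
The basic case is a point source at $x\in\Omega$. Let $\lambda_j$ and
$\varphi_j$ be the eigenvalues and real orthonormal eigenfunctions of the
Dirichlet operator $H_q=-\Delta+q$. In the time domain the measurement is
\begin{equation}\label{eq:record}
h_q(t)=e^{-tH_q}(x,x)=\sum_j e^{-t\lambda_j}\varphi_j(x)^2,\qquad t>0.
\end{equation}
We call $h_q$ the \emph{record} at $x$. It carries the same information as the
spectral measure of $H_q$ at $x$. Our main result is that this function of one
variable determines the function $q$ of $d$ variables.

The question comes from transient hydraulic tomography \cite{CB}, where sources
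and receivers are wells and only a few are available. Bardsley and Guevara
Vasquez \cite{BGV} reduce that problem to measurements of the type
\eqref{eq:data}, taken at several wells and at one or two frequencies. They invert
the data with the inverse Born series \cite{MS} and with its restarted versions.
Their guarantees, like the later ones in \cite{HS}, hold for small contrasts and
leave an error coming from the part of $q$ that the linearized data do not
resolve. They do not say whether a fixed set of wells can identify a general
potential once all frequencies are used. We prove that in a box one well can.
This includes the unit square used in the experiments of \cite{BGV}.

In one dimension, identification from a point observation belongs to the theory
of Borg and Marchenko \cite{Borg,FY,KS}. In higher dimensions, the
Borg--Levinson theorem \cite{NSU} uses a function on the boundary for each
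eigenvalue. Results with a ``single measurement'', such as \cite{BK,KLLY,FK},
observe one solution on an open subset of the domain or of its boundary. The
global results with finitely many measurements in \cite{AS} concern finite
dimensional classes of coefficients. For one coincident source and receiver in
free space, uniqueness is known under radial symmetry, ordering or similar
restrictions \cite{Rak,Vas}. We know of no earlier result that recovers a general
potential in dimension $d\geq2$ from the time trace at one point source.

The closest earlier work is that of Eskin, Ralston and Trubowitz \cite{ERT} on
tori and of Eskin and Ralston \cite{ER} on boxes. We take from them the idea of
reflecting the potential and splitting it into one dimensional \emph{directional
potentials}. They use the eigenvalues alone. In a rectangle with $L_1^2/L_2^2$
irrational, and for potentials whose reflection is analytic, they recover the
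spectra of the directional potentials. These spectra do not in general determine
the directional potentials. The role of resonant lattice lines at high energy is
also well known for periodic operators (see e.g.\ \cite{Vel}). That
reverberation in a cavity lets one sensor replace an array was observed
experimentally by Draeger and Fink \cite{DF}.

The uniqueness theorem is stated in section~\ref{sec:main}. In
section~\ref{sec:born} we write the forward Born series of the record as a sum
over paths in the dual lattice. The main step is in section~\ref{sec:avg}, where a
linear average of the data is shown to converge to a Green function of any chosen
directional potential. The resulting one dimensional problems are solved in
section~\ref{sec:oned}. Wells of positive radius, finitely many frequencies and
hydraulic tomography are treated in section~\ref{sec:ht}. The limits of the
method are discussed in section~\ref{sec:disc}. Lattice point estimates, and the
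recovery of the mean of $q$ in three dimensions, are proved in the appendices.

\section{Uniqueness from the record at one point}\label{sec:main}

We extend $q$ by even reflections to the torus
$\T=\prod_i\real/2L_i\Z$. The dual lattice is $\Gamma=\prod_i\Gamma_i$ with
$\Gamma_i=(\pi/L_i)\Z$, and we write $q(y)=\sum_{k\in\Gamma}\hq(k)e^{ik\cdot y}$
and $\jb{a}=(1+|a|^2)^{1/2}$.

\begin{definition}
If $d=2$, a real potential is \emph{admissible} when it belongs to
$L^\infty(\Omega)$, and we put $\|q\|=\|q\|_\infty$. If $d=3$, it is
\emph{admissible} when $\sum_k\jb{k}^\gamma|\hq(k)|<\infty$ for some
$0<\gamma<1$, and we put $\|q\|=\sum_k|\hq(k)|$.
\end{definition}

For $d=3$, every real $q$ in the Sobolev space $H^\alpha(\Omega)$, $\alpha>3/2$,
is admissible, with no condition at the boundary. Indeed, the cosine coefficients
of $e^{i\xi y}$ on an interval are $O(\min(1,|\xi|/|k^2-\xi^2|))$, so the sum of
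their moduli against $\jb{k}^\gamma$ is $O(\jb{\xi}^{2\gamma})$. It remains to
extend $q$ to $H^\alpha(\real^3)$, write it as a Fourier integral and take
$6\gamma<\alpha-3/2$.

\begin{theorem}[Uniqueness from one point]\label{thm:main}
Let $\Omega$ be any box in dimension $2$ or $3$. There is a set
$\Omega_*\subset\Omega$ of full measure, depending only on $\Omega$, with the
following property. Let $x\in\Omega_*$, and let $q_1,q_2$ be admissible potentials
whose records at $x$ agree on some open interval of times. Then
\begin{equation}\label{eq:sep}
q_1(y)-q_2(y)=f_1(y_1)+\cdots+f_d(y_d)
\end{equation}
for some functions $f_i$ of one variable. If moreover $q_1=q_2$ in a neighborhood
of $x$, or in a neighborhood of $\partial\Omega$, then $q_1=q_2$ in $\Omega$.
\end{theorem}

The point $x$ is chosen before the potentials, and it serves for all of them.
Knowledge of $q$ near $\partial\Omega$ is the standing assumption in \cite{BGV}.

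\begin{remark}
Some points have to be excluded. If $x$ lies on a plane of symmetry of $\Omega$,
then a potential and its mirror image have the same record.
\end{remark}

\begin{remark}
Without any prior knowledge, the ambiguity \eqref{eq:sep} occurs at every $x$,
even for smooth potentials. Let $\psi$ be smooth on $[0,L_1]$, vanish only at
$0,x_1,L_1$, and be affine near these points. Put $v_0=\psi''/\psi$. For small
$\epsilon$, the double commutation formula (see e.g.\ \cite{PT}) gives the
potentials
\[
v_\epsilon=v_0-2(\log\Theta)'',\qquad \Theta(y)=1+\epsilon\int_{x_1}^y\psi^2 .
\]
If $-u''+v_0u=wu$ with $w\neq0$, then
$u+\epsilon\psi(\psi u'-\psi'u)/(w\Theta)$ solves the same equation with
$v_\epsilon$. This map preserves the Dirichlet condition at either end, and it
changes $u'/u$ at $x_1$ by an amount that is independent of $u$. Hence the Green
function at $(x_1,x_1)$ does not depend on $\epsilon$. By separation of variables,
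the potentials $v_\epsilon(y_1)$ all have the same record.
\end{remark}

\section{Forward Born series for the record}\label{sec:born}

We first expand the data in a Born series. We then introduce the one dimensional
quantities that will be extracted from it.

\subsection{Expansion over lattice paths}

Since $d\leq3$, the operator $(H_q-\zeta)^{-1}-(H_0-\zeta)^{-1}$ has a continuous
kernel. Its value at $(x,x)$ is denoted by $F_q(\zeta)$ and is analytic off
$[-\|q\|,\infty)$. The heat kernels of $H_q$ and $H_0$ differ by at most
$(e^{t\|q\|}-1)(4\pi t)^{-d/2}$, so that
\[
F_q(\zeta)=\int_0^\infty e^{t\zeta}\,(h_q(t)-h_0(t))\,dt\qquad\text{for }\zeta<-\|q\|.
\]
As $h_q$ is analytic in $t$, knowing $h_q$ on an interval is equivalent to knowing
$F_q$.

On $\ell^2(\Gamma)$, let $Q$ be convolution with $\hq$. It is a symmetric matrix
of norm at most $\|q\|$. Let $r$ be multiplication by $r(l)=(|l|^2-\zeta)^{-1}$.
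Put $e_y(l)=e^{il\cdot y}$ and $[u,v]=\sum_l u(l)v(l)$, and note that
$re_y\in\ell^2$. The method of images and the Neumann series give, for
$\Im\zeta>\|q\|$,
\begin{equation}\label{eq:born}
|\T|\,F_q(\zeta)=\sum_{n\geq1}(-1)^n\sum_\rho\det\rho\;[\,re_x,(Qr)^n e_{-\rho x}\,],
\end{equation}
where $\rho$ runs over the $2^d$ diagonal matrices with entries $\pm1$. No
smallness of $q$ is needed, because $\Im\zeta$ is at our disposal.

A \emph{path} of length $n\geq1$ is a tuple $\bk=(k_1,\dots,k_n)\in\Gamma^n$. Its
vertices are $\kappa_0=0$ and $\kappa_j=k_1+\dots+k_j$, and we write
$\hq(\bk)=\hq(k_1)\cdots\hq(k_n)$. When $\hq$ is summable, the $n$-th term of
\eqref{eq:born} equals
\begin{equation}\label{eq:paths}
(-1)^n\sum_{\bk\in\Gamma^n}\hq(\bk)\,e^{i\kappa_n\cdot x}B_\bk(\zeta),\qquad
B_\bk(\zeta)=\sum_\rho\det\rho\sum_{l\in\Gamma}e^{il\cdot(x-\rho x)}\prod_{j=0}^n r(l+\kappa_j).
\end{equation}
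For $\lambda\in\real$ and $k\in\Gamma$ define
\[
N_k(\lambda)=\sum_{l\in\Gamma}\jb{|l|^2-\lambda}^{-1}\jb{|l+k|^2-\lambda}^{-1}.
\]
By the Cauchy--Schwarz inequality, $N_k\leq N_0$. If $\zeta=\lambda+z$ with
$\Im z\geq1$, then
\begin{equation}\label{eq:pathbound}
\sum_l\prod_{j=0}^n|r(l+\kappa_j)|\leq C_z\,(\Im z)^{1-n}N_{k_1}(\lambda).
\end{equation}

\subsection{Directional potentials}

Let $\delta\in\Gamma$ be primitive, i.e.\ $\Gamma\cap\real\delta=\Z\delta\neq\{0\}$.
We call $\delta$ \emph{oblique} if it has at least two nonzero coordinates.
Otherwise we call it \emph{axial}, and we take its nonzero coordinate to be
positive. The directional potential
\[
V_\delta(s)=|\delta|^{-2}\sum_{j\in\Z}\hq(j\delta)e^{ijs}
\]
is real, even and $2\pi$-periodic. Also $|\delta|^2\|V_\delta\|_\infty\leq\|q\|$,
since $|\delta|^2V_\delta(\delta\cdot y)$ is an average of translates of $q$.

For a bounded $2\pi$-periodic $V$, let $g_\theta(s,s';w)$ be the Green function of
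$-d^2/ds^2+V-w$ under the condition $u(s+2\pi)=e^{2\pi i\theta}u(s)$. With
$s=\delta\cdot x$, we put
\begin{equation}\label{eq:Psi}
\Psi_\theta[V](w)=
\begin{cases}
g_\theta(s,-s;w)&\text{if $\delta$ is oblique},\\
g_0(s,-s;w)-g_0(s,s;w)&\text{if $\delta$ is axial and $\theta=0$}.
\end{cases}
\end{equation}

\section{Averaging the Born series}\label{sec:avg}

Throughout this section we fix a primitive $\delta$ and a number
$\theta=p_0\cdot\delta/|\delta|^2$ with $p_0\in\Gamma$. We take $\theta=0$ if
$\delta$ is axial. The orthogonal projection of $l$ onto $\delta^\perp$ is written
$l^\perp$. The projections of the points of $\Gamma$ form a lattice in
$\delta^\perp$.

There is one large parameter $R$. We write $A\lesssim B$ for $A\leq CB$, and
$A\lessapprox B$ for $A\leq C(\log R)^CB$. The constants may depend on $\Omega$,
$\delta$, $\theta$, $z$ and, where it appears, on $q$. They never depend on $R$,
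on $x$ or on a path.

\subsection{Choice of the frequencies}

The next three lemmas are proved in appendix~\ref{app:lattice}. The first is
classical, and its proof is Jarn\'ik's convexity argument (see \cite{Hux}).

\begin{lemma}\label{lem:elem}
\begin{enumerate}
\item[(i)] A planar lattice with minimal distance at least $1/b$, $b\geq1$, has
$O(b^4\jb{A}^{1/3})$ points with $A\leq|l|^2\leq A+1$.
\item[(ii)] Let $f$ be $C^2$ with $|f''|\asymp\eta$ on an interval $J$. The number
of $(j,N)\in\Z^2$ with $j\in J$ and $|N-f(j)|\leq\epsilon$ is
\[
\lesssim(1+|J|\eta^{1/3})\bigl(1+\epsilon+\epsilon\eta^{-1/3}+(\epsilon/\eta)^{1/2}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:N}
Let $d=3$ and let $\Lambda\subset[-3R^2,3R^2]$ be $1$-separated. Uniformly in
$\Lambda$ and in $k\neq0$,
\[
\sum_{\lambda\in\Lambda}N_k(\lambda)\lessapprox R^2,\qquad
\max_{|\lambda|\leq3R^2}N_k(\lambda)\lessapprox R^{23/24}.
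\]
\end{lemma}

For $p\in\Gamma$ and $W\geq1$, define the shell
$S_p(W)=\{l\in\Gamma:\bigl||l|^2-|p|^2\bigr|\leq W\}$.

\begin{lemma}\label{lem:P}
There are numbers $R=R_\nu\geq2^\nu$ and finite sets $P=P_\nu\subset\Gamma$,
$\nu=1,2,\dots$, with the following properties, where $\E$ denotes the average over
$p\in P$.
\begin{enumerate}
\item[(a)] $R/2\leq|p|\leq3R/2$ on $P$, and
$\max_{p\in P}\bigl|p\cdot\delta-\theta|\delta|^2\bigr|\to0$ as $\nu\to\infty$.
\item[(b)] The numbers $|p|^2$, $p\in P$, are distinct and $1$-separated, and
$R^{d-1}\lessapprox|P|\lesssim R^{d-1}$.
\item[(c)] If $d=3$, then $\E N_k(|p|^2)\lessapprox1$ uniformly in $k\neq0$.
\item[(d)] If $d=2$, then $N_0(|p|^2)\lessapprox1$ on $P$, and
$\E|S_p(W)|\lessapprox W$ for all $W\geq1$.
\item[(e)] If $d=2$, $1\leq W\leq R^{1/2}$ and $k\neq0$, then
$\E\,\#\{l:\ l,\,l+k\in S_p(W)\}\lessapprox W|k|^{-1/3}$.
\end{enumerate}
\end{lemma}

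These sets depend neither on $q$ nor on $x$. We can now state the reduction to one
dimension.

\begin{theorem}[Averaging formula]\label{thm:avg}
For almost every $x\in\Omega$ the following holds, with $s=\delta\cdot x$. Let $q$
be any admissible potential, with $\hq(0)=0$ if $d=3$. Let $z\in\Q+i\Q$ satisfy
$\Im z\geq1+2\|q\|$, and put $w=\theta^2+z/|\delta|^2$. Then
\begin{equation}\label{eq:avg}
\lim_{\nu\to\infty}\frac1{|P_\nu|}\sum_{p\in P_\nu}e^{-2ip\cdot x}F_q(|p|^2+z)
=\frac{(-1)^d\,2\pi e^{-2i\theta s}}{|\T|\,|\delta|^2}
\bigl(\Psi_\theta[V_\delta](w)-\Psi_\theta[0](w)\bigr).
\end{equation}
\end{theorem}

The left side is linear in the data, while the right side contains all orders of
scattering by $V_\delta$. The reason is that $p$ is almost orthogonal to $\delta$,
so the modes $p+j\delta$ with bounded $j$ have almost the same energy and interact
as in one dimension. The image source at $-x$ marks them with the phase
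$e^{2ip\cdot x}$. All other contributions will cancel for typical $x$. To make the
cancellation hold for all potentials at once, we first reduce the series to
$R^{o(1)}$ paths.

\subsection{Truncation of the series}

Put $n_R=\lfloor(\log R)^{1/3}\rfloor$ and $K=e^{n_R}$. Then $K$ and $2^{n_R}$ grow
faster than any power of $\log R$, while $K^{n_R}=R^{o(1)}$. Let $q_K$ be the
Fej\'er mean of $q$, defined by $\hq_K(k)=\hq(k)\prod_i(1-|k_i|/K)_+$, where $k_i$
here denotes the $i$-th coordinate of $k$. It satisfies
\begin{equation}\label{eq:fejer}
\|q_K\|\leq\|q\|,\qquad|\hq(k)-\hq_K(k)|\lesssim\min(1,|k|/K)\,|\hq(k)|.
\end{equation}
Let $F^R_q$ be obtained from \eqref{eq:born} by replacing $q$ with $q_K$ and
keeping only the terms with $n\leq n_R$.

\begin{lemma}\label{lem:trunc}
For $q$ and $z$ as in theorem~\ref{thm:avg}, and for every $x$,
\[
\E\,\bigl|(F_q-F_q^R)(|p|^2+z)\bigr|\to0\qquad\text{as }\nu\to\infty.
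\]
\end{lemma}

\begin{proof}
Let $d=3$. Only paths with $k_1\neq0$ occur, so \eqref{eq:pathbound} and
lemma~\ref{lem:P}(c) give $\E|B_\bk|\lessapprox(\Im z)^{1-n}$. By \eqref{eq:fejer},
\[
\sum_{\bk\in\Gamma^n}|\hq(\bk)-\hq_K(\bk)|\leq n\|q\|^{n-1}\|q-q_K\|
\lesssim n\|q\|^{n-1}K^{-\gamma}.
\]
Summing over $n$, the average in the lemma is $\lessapprox K^{-\gamma}+2^{-n_R}$.

Let $d=2$. By lemma~\ref{lem:P}(d), $\|re_y\|_{\ell^2}\lessapprox1$ for all $p\in P$
and all $y$. Thus the terms of \eqref{eq:born} with $n>n_R$ contribute
$\lessapprox2^{-n_R}$. Let $Q_K$ be convolution with $\hq_K$. For each $\rho$, the
difference of the $n$-th terms for $q$ and $q_K$ is, up to sign, the sum over
$0\leq j<n$ of
\[
[u,(Q-Q_K)v],\qquad u=(rQ)^jre_x,\qquad v=(rQ_K)^{n-1-j}re_{-\rho x}.
\]
Let $\Pi$ be multiplication by the indicator function of $S_p(W)$, with
$W=K^{1/6}$. The operator $(1-\Pi)r$ has norm $\lesssim1/W$. Summing
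lemma~\ref{lem:P}(d) over dyadic shells gives
$\E\|(1-\Pi)re_y\|_{\ell^2}^2\lessapprox1/W$. Therefore
\[
\|u\|_{\ell^2}\lessapprox2^{-j},\qquad
\E\|(1-\Pi)u\|_{\ell^2}\lessapprox2^{-j}W^{-1/2},
\]
and the same holds for $v$ with $n-1-j$ in place of $j$. Inside the shell we use
the Hilbert--Schmidt norm. By lemma~\ref{lem:P}(e) and \eqref{eq:fejer},
\[
\E\|\Pi(Q-Q_K)\Pi\|_{HS}^2\lessapprox
W\sum_{k\neq0}|\hq(k)|^2\min(1,|k|/K)^2|k|^{-1/3}\lesssim WK^{-1/3}.
\]
It follows that $\E|[u,(Q-Q_K)v]|\lessapprox2^{-n}K^{-1/12}$. Summing over $j$ and
$n$, the average in the lemma is $\lessapprox K^{-1/12}+2^{-n_R}$.
\end{proof}

\subsection{Cancellation away from the resonant line}

Fix a path $\bk$ and $z$ with $\Im z\geq1$. By \eqref{eq:paths}, the average
$\E\,e^{-2ip\cdot x}B_\bk(|p|^2+z)$ is a sum over triples $(\rho,l,p)$. We call a
triple \emph{principal} if
\[
\rho=-I\text{ on }\delta^\perp\qquad\text{and}\qquad
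l+\kappa_j\in p+\Z\delta\quad\text{for }j=0,\dots,n.
\]
For oblique $\delta$ the first condition means $\rho=-I$. For axial $\delta$ it
also allows the matrix that fixes $\delta$ and reverses the other axes. Let
$\cE_\bk(x)$ be the contribution of the triples that are not principal. It does not
involve $q$.

\begin{lemma}\label{lem:cancel}
We have $\|\cE_\bk\|_{L^2(\Omega)}\lessapprox R^{-1/24}$, uniformly over all paths
if $d=2$, and over all paths with $k_1\neq0$ if $d=3$.
\end{lemma}

\begin{proof}
We treat each $\rho$ separately. Write $l=l_++l_-$ with $\rho l_\pm=\pm l_\pm$, and
let $m$ be the number of entries $+1$ in $\rho$. The triple $(\rho,l,p)$ depends on
$x$ only through $e^{2i\xi\cdot x}$, where $\xi=l_--p\in\Gamma$. These exponentials
are orthogonal on $\Omega$. Let $M_\xi$ be the sum of $\prod_j|r(l+\kappa_j)|$ over
the nonprincipal triples with the given $\rho$ and $\xi$. By \eqref{eq:pathbound} and
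lemma~\ref{lem:P}(c,d), $\sum_\xi M_\xi\lessapprox|P|$. The squared norm of the
contribution of $\rho$ is thus
\[
\lesssim|P|^{-2}\sum_\xi M_\xi^2\lessapprox R^{1-d}\sup_\xi M_\xi ,
\]
and it suffices to prove that
\begin{equation}\label{eq:M}
M_\xi\lesssim R^{d-1-1/12}.
\end{equation}
Since $|r|\leq1$, we may drop any of the factors in the product.

\emph{Case 1: $\rho=-I$.} Here $l=p+\xi$. If the triples are not principal, then
some $h=\xi+\kappa_j$ lies outside $\Z\delta$, so that $|h^\perp|\gtrsim1$. Keeping
that factor,
\[
M_\xi\lesssim\sum_{p\in P}\jb{2p\cdot h+|h|^2}^{-1}.
\]
The terms with $\bigl|2p\cdot h+|h|^2\bigr|>R^{1/2}$ contribute $O(R^{d-3/2})$.
Suppose there are other terms. Since $p\cdot h=p^\perp\cdot h^\perp+O(|h|)$, we get
$|h|^2\lesssim R|h^\perp|$. For these terms, the component of $p$ along $h^\perp$
is then confined to an interval of length
$\lesssim(R^{1/2}+|h|)/|h^\perp|\lesssim R^{1/2}$. The component along $\delta$ is
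bounded. So there are $O(R^{d-3/2})$ such $p$.

\emph{Case 2: $\rho$ is not equal to $-I$ on $\delta^\perp$.} Then $m\geq1$. Given
$\xi$, the component $p_+=-\xi_+$ is fixed, and $p$ determines $l_-$. We keep the
factors $j=0,1$ and use the Cauchy--Schwarz inequality. For each $p$, the sum over
$l_+$ is
\[
\lesssim\sup_{A\leq3R^2}\sum_{l_+}\jb{|l_+|^2-A}^{-2}.
\]
This is $O(1)$ for $m=1$. By lemma~\ref{lem:elem}(i) it is $O(R^{2/3})$ for $m=2$
and, slicing by planes, $O(R^{5/3})$ for $m=3$. It remains to count the $p$ with
$p_+$ fixed. If $m=d$ there is at most one. If $m=2$ and $d=3$ there are $O(R)$. If
$m=1$, then $\delta_-\neq0$ and $p_-\cdot\delta_-$ lies in an interval of bounded
length, so there are $O(R^{d-2})$. In all cases $M_\xi\lesssim R^{d-4/3}$.

\emph{Case 3: $\delta$ is axial and $\rho$ fixes only its axis.} Say this is the
first axis. For large $\nu$ we have $p_1=0$ on $P$. If the triples are not
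principal, then some $h=\xi+(\kappa_j)_-$ is nonzero. Keeping that factor and
shifting $l_1$,
\[
M_\xi\lesssim\sum_{p\in P}\sum_{l_1\in\Gamma_1}\jb{a}^{-1},\qquad
a=l_1^2+|p+h|^2-|p|^2.
\]
Put $W=R^{1/6}$. For each $p$ and $X\geq1$, there are $O(X^{1/2})$ values of $l_1$
with $|a|\leq X$. So the terms with $|a|>W$ contribute
$O(|P|W^{-1/2})=O(R^{d-1-1/12})$.

To count the other terms, choose $i$ with $h_i\neq0$. If $d=3$, also fix the
remaining coordinate of $p$, which can be done in $O(R)$ ways. With
$l_1=\pi j/L_1$ and $p_i=\pi N/L_i$, we have $a=(\pi j/L_1)^2+bN+b'$, where
$|b|\gtrsim1$. If $|a|\leq W$, then $|j|\lesssim R$ and $j^2$ lies in a fixed
interval of length $O(|b|R)$. Thus $j$ lies in two intervals of length
\[
\lesssim\min\bigl(R,(|b|R)^{1/2}\bigr)\leq|b|^{1/3}R^{2/3}.
\]
Lemma~\ref{lem:elem}(ii), with $\eta=1/|b|$ and $\epsilon=W/|b|$, leaves
$O(WR^{2/3})=O(R^{5/6})$ pairs $(j,N)$. This proves \eqref{eq:M}.
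\end{proof}

\subsection{Proof of the averaging formula (theorem~\ref{thm:avg})}

\begin{proof}
Let $\mathcal K_\nu$ be the set of paths of length at most $n_R$ whose steps have
norm at most $2K$, with $k_1\neq0$ if $d=3$. It has $R^{o(1)}$ elements. By
lemma~\ref{lem:cancel} and because $R_\nu\geq2^\nu$, the function
\[
\sum_\nu R_\nu^{1/25}\sum_{\bk\in\mathcal K_\nu}|\cE_\bk(x)|
\]
belongs to $L^2(\Omega)$. We take $x$ such that it is finite for each
$z\in\Q+i\Q$ with $\Im z\geq1$. This excludes a null set that does not depend on
$q$.

Now let $q$ and $z$ be given. By lemma~\ref{lem:trunc} we may replace $F_q$ by
$F^R_q$, which is a sum over $\mathcal K_\nu$. Since
$|\hq_K(\bk)|\leq(1+\|q\|)^{n_R}=R^{o(1)}$, the nonprincipal triples contribute
$O(R^{-1/25+o(1)})$.

For the principal triples, identify $p+j\delta$ with $j\in\Z$. On this line, $r$
becomes
\[
r_p(j)=|\delta|^{-2}\bigl((j+\theta_p)^2-\theta_p^2-z/|\delta|^2\bigr)^{-1},
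\qquad\theta_p=p\cdot\delta/|\delta|^2,
\]
and $Q_K$ becomes the convolution $T_K$ with the sequence $\hq_K(j\delta)$. Put
$e_s(j)=e^{ijs}$. The principal triples with $\rho=-I$ contribute
\begin{equation}\label{eq:principal}
\frac{(-1)^d}{|\T|}\;\E\sum_{n=1}^{n_R}(-1)^n\,[\,r_pe_s,(T_Kr_p)^ne_s\,].
\end{equation}
By lemma~\ref{lem:P}(a), $r_p$ tends in $\ell^2(\Z)$ to
$|\delta|^{-2}((j+\theta)^2-w)^{-1}$, uniformly in $p$. The operators $T_K$ have
norm at most $\|q\|$ and tend strongly to convolution with $\hq(j\delta)$. The
$n$-th term is $O(2^{-n})$, so we may pass to the limit term by term.

The limit is the Born series of $-d^2/ds^2+V_\delta-w$, written in the orthonormal
basis $(2\pi)^{-1/2}e^{i(j+\theta)s}$. More precisely, \eqref{eq:principal} tends to
$(-1)^d2\pi e^{-2i\theta s}|\T|^{-1}|\delta|^{-2}$ times the difference between the
values of $g_\theta(s,-s;w)$ for $V_\delta$ and for $0$.

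If $\delta$ is axial, the second principal matrix has determinant $(-1)^{d-1}$,
and it replaces the last $e_s$ in \eqref{eq:principal} by $e_{-s}$. It gives the
term $-g_0(s,s;w)$ in \eqref{eq:Psi}.
\end{proof}

\section{Recovery of the potential from the averaged data}\label{sec:oned}

We use the standard asymptotics of Sturm--Liouville eigenvalues and eigenfunctions,
and two classical theorems on real integrable potentials on a bounded interval
\cite{Borg,FY}.
\begin{itemize}
\item (Borg) Two potentials that are symmetric about the midpoint and have the same
Dirichlet spectrum are equal.
\item (Borg--Marchenko) Let $u(\cdot\,;w)$ be a nonzero solution of $-u''+Vu=wu$
that vanishes at one end. Then $u'/u$ at the other end, as a function of $w$,
determines $V$.
\end{itemize}
We also count zeros, in the manner of Hochstadt and Lieberman \cite{HL}. If
$f\not\equiv0$ is entire and $|f(k)|\leq Ce^{\tau|\Im k|}$, then Jensen's formula
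shows that the number $n_f(t)$ of its zeros in $|k|\leq t$ satisfies
\begin{equation}\label{eq:jensen}
\liminf_{t\to\infty}n_f(t)/t\leq2\tau/\pi .
\end{equation}

\subsection{Oblique directions}

\begin{lemma}\label{lem:oblique}
Let $s/\pi$ be irrational and let $0<\theta<1$. A real, bounded, even and
$2\pi$-periodic potential $V$ is determined by the functions $g_0(s,-s;\cdot)$,
$g_\theta(s,-s;\cdot)$ and $g_{-\theta}(s,-s;\cdot)$.
\end{lemma}

\begin{proof}
Replacing $s$ by $s-j\pi$ and $V$ by the even potential $V(\cdot+j\pi)$ multiplies
the data by known constants. So we may assume $0<s<\pi$. Let $Y(b,a)$ be the value
at $b$ of the solution of $-u''+Vu=wu$ with $u(a)=0$ and $u'(a)=1$. Let
$\mathcal D(w)$ be the trace of the transfer matrix over one period. For
$s'\leq s\leq s'+2\pi$, the quasiperiodicity and jump conditions give
\[
g_\theta(s,s';w)=\frac{Y(s'+2\pi,s)+e^{2\pi i\theta}Y(s,s')}{\mathcal D-2\cos2\pi\theta}.
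\]
With $A=Y(s,-s)$ and $B=Y(2\pi-s,s)$, the data therefore have the form
\begin{equation}\label{eq:AB}
g_\theta(s,-s;w)=\frac{B+e^{2\pi i\theta}A}{\mathcal D-2\cos2\pi\theta}.
\end{equation}
It is enough to determine $\mathcal D$. Indeed, \eqref{eq:AB} at $0$ and at $\theta$
then gives $A$ and $B$. Their zeros are the Dirichlet eigenvalues on $[-s,s]$ and
on $[s,2\pi-s]$. The potential is symmetric on both intervals, so Borg's theorem
gives $V$ on a full period.

Suppose $\theta\neq1/2$. The data at $\pm\theta$ give the quotients of $A$ and of $B$
by $\mathcal D-2\cos2\pi\theta$. We have $A+B>0$ for very negative $w$. Dividing the
sum of the two quotients by $g_0$, we obtain
$(\mathcal D-2)/(\mathcal D-2\cos2\pi\theta)$, and hence $\mathcal D$.

Suppose $\theta=1/2$. The periodic and antiperiodic problems split into even and odd
parts. Their large eigenvalues come in pairs $w_n^\pm=n^2/4+O(1)$, which are
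periodic for even $n$ and antiperiodic for odd $n$. The normalized eigenfunctions
are respectively even and odd, with
\[
u_n^+(s)=\pi^{-1/2}\cos(ns/2)+o(1),\qquad u_n^-(s)=\pi^{-1/2}\sin(ns/2)+o(1).
\]
Near $n^2/4$, the polar part of $g_0(s,-s;w)$ or of $g_{1/2}(s,-s;w)$ is
\[
\frac{u_n^+(s)^2}{w_n^+-w}-\frac{u_n^-(s)^2}{w_n^--w}.
\]
Consider the $n$ with $|\sin2ns|\geq1/2$. They have density $2/3$. Since
\[
\sin2ns=4\cos(ns/2)\sin(ns/2)\cos ns,
\]
the two numerators and their difference are nonzero for all large such $n$. The
data then determine the unordered pair $w_n^\pm$, even when its members coincide.

These pairs are zeros of $\mathcal D-2(-1)^n$, counted with multiplicity. So for two
potentials with the same data, $f(k)=\mathcal D_1(k^2)-\mathcal D_2(k^2)$ has two
zeros near each of $\pm n/2$ for all large such $n$. This gives
$\liminf n_f(t)/t\geq16/3$. On the other hand $|f(k)|\leq Ce^{2\pi|\Im k|}$, and the
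bound in \eqref{eq:jensen} is $4$. Hence $f\equiv0$.
\end{proof}

\subsection{Axial directions}

If $\delta$ is axial, then $0<s<\pi$ and $-\Psi_0[V]$ is the Dirichlet Green
function of $(0,\pi)$ at $(s,s)$.

\begin{lemma}\label{lem:axial}
Let $s/\pi\in(0,1)$ be irrational. Let $V_1,V_2$ be real bounded potentials on
$(0,\pi)$ whose Dirichlet Green functions at $(s,s)$ agree for all $w$. If $V_1-V_2$
is constant near $s$, then $V_1=V_2$.
\end{lemma}

\begin{proof}
Let $u_j$ and $v_j$ be the solutions for $V_j$ that vanish at $0$ and at $\pi$
respectively, with derivative $1$ there. The reciprocal of the Green function is
$u_j'/u_j-v_j'/v_j$, evaluated at $s$. Define
\[
\begin{aligned}
W_0&=(u_1'u_2-u_1u_2')(s)=\int_0^s(V_1-V_2)u_1u_2,\\
W_\pi&=(v_1'v_2-v_1v_2')(s)=-\int_s^\pi(V_1-V_2)v_1v_2 .
\end{aligned}
\]
The hypothesis reads
\begin{equation}\label{eq:wr}
\frac{W_0}{u_1(s)u_2(s)}=\frac{W_\pi}{v_1(s)v_2(s)}.
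\end{equation}
Let $V_1-V_2=c$ on $(s-\epsilon,s+\epsilon)$. For $w=-\tau^2$ and $\tau\to\infty$, the
two sides of \eqref{eq:wr} are $(c+o(1))/2\tau$ and $(-c+o(1))/2\tau$. Thus $c=0$, and
$|W_0(k^2)|\leq Ce^{2(s-\epsilon)|\Im k|}$.

In the variable $k=\sqrt w$, the large zeros of $u_j(s)$ are $\pm n\pi/s+o(1)$, and
those of $v_j(s)$ are $\pm n\pi/(\pi-s)+o(1)$. By equidistribution, for $n$ in a
set of density one, $v_1(s)v_2(s)$ does not vanish at the zeros of $u_1(s)u_2(s)$
near $\pm n\pi/s$. By \eqref{eq:wr}, these are zeros of $f(k)=W_0(k^2)$ with at
least the same multiplicity. So $\liminf n_f(t)/t\geq4s/\pi$, and \eqref{eq:jensen}
forces $W_0\equiv0$. Then also $W_\pi\equiv0$, and the Borg--Marchenko theorem applies
on $(0,s)$ and on $(s,\pi)$.
\end{proof}

\subsection{Proof of uniqueness (theorem~\ref{thm:main})}

In three dimensions theorem~\ref{thm:avg} applies to potentials of mean zero, so we
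need one more fact. It is proved in appendix~\ref{app:mean}.

\begin{lemma}\label{lem:mean}
Let $d=3$. For almost every $x$, any two admissible potentials with the same record
at $x$ have the same mean.
\end{lemma}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Let $\Omega_*$ consist of the points $x$ for which theorem~\ref{thm:avg} holds for
all of the countably many pairs $(\delta,\theta)$, lemma~\ref{lem:mean} holds if
$d=3$, and $\delta\cdot x\notin\pi\Q$ for all primitive $\delta$. This set has full
measure.

Let $q_1$ and $q_2$ have the same record at $x\in\Omega_*$. If $d=3$ we subtract
their common mean, which multiplies both records by the same exponential. Then
$F_{q_1}=F_{q_2}$. By \eqref{eq:avg} and analytic continuation in $w$, the functions
$\Psi_\theta[V_\delta]$ of the two potentials agree for every pair $(\delta,\theta)$.

Let $\delta$ be oblique, with $\delta_i\neq0$. Taking for $p_0$ the component of
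$\delta$ along the $i$-th axis gives $\theta=\delta_i^2/|\delta|^2\in(0,1)$. The values
$0$ and $-\theta$ are available too. By lemma~\ref{lem:oblique}, the two potentials
have the same $V_\delta$. Hence $\hq_1-\hq_2$ is supported on the coordinate axes,
which is \eqref{eq:sep}.

Suppose $q_1=q_2$ near $\partial\Omega$. Restricting \eqref{eq:sep} to a neighborhood
of an edge parallel to the $i$-th axis shows that $f_i$ is constant. Suppose instead
that $q_1=q_2$ near $x$. Then $f_i$ is constant near $x_i$. Up to scaling, the
directional potentials along the $i$-th axis differ by $f_i$ plus a constant, so
lemma~\ref{lem:axial} shows that $f_i$ is constant. In both cases $q_1-q_2$ is a
constant that vanishes on an open set.
\end{proof}

\section{Application to transient hydraulic tomography}\label{sec:ht}

We return to the measurement \eqref{eq:data}. In this section the well is an open
ball $\mathcal B\subset\Omega$ centered at a point $x\in\Omega_*$. The well function
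$\phi\in C_c^\infty(\mathcal B)$ is real, nonzero and radial about $x$. The medium is
assumed to be homogeneous inside the well. Nothing is assumed to be known near
$\partial\Omega$.

\subsection{A well of positive radius}

\begin{corollary}\label{cor:well}
Let $q_1$ and $q_2$ be admissible, and let each be constant in $\mathcal B$. If
$D_{q_1}=D_{q_2}$ on an open interval of frequencies, then $q_1=q_2$.
\end{corollary}

\begin{proof}
By analyticity the data agree for all $\omega>0$. Let $q=c$ in $\mathcal B$. As
$\omega\to\infty$,
\begin{equation}\label{eq:moments}
D_q(\omega)=\frac{\|\phi\|_2^2}{i\omega}
+\frac{\|\nabla\phi\|_2^2+c\|\phi\|_2^2}{\omega^2}+o(\omega^{-2}),
\end{equation}
so the constant $c$ is the same for both potentials. The kernel of
$(H_{q_1}-\zeta)^{-1}-(H_{q_2}-\zeta)^{-1}$ then solves $(-\Delta+c-\zeta)u=0$ in
$\mathcal B$ in each variable. By the mean value property, any such solution
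satisfies $\int\phi u=\Phi(\zeta)u(x)$, where
\[
\Phi(\zeta)=\int\phi(x+y)\cos\bigl(y_1\sqrt{\zeta-c}\,\bigr)\,dy .
\]
This function is entire. It is not identically zero, since it gives the Fourier
transform of the radial function $\phi(x+\cdot)$. We obtain
\[
0=D_{q_1}(\omega)-D_{q_2}(\omega)=\Phi(-i\omega)^2\,(F_{q_1}-F_{q_2})(-i\omega).
\]
Thus $F_{q_1}=F_{q_2}$, and theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Recovery from finitely many frequencies}

For a potential described by finitely many parameters, finitely many measurements
at the same well suffice. The argument is Sontag's dimension count \cite{Son}.

\begin{corollary}
Let $X$ be an $m$-dimensional real space of admissible potentials that are constant
in $\mathcal B$. For almost every choice of $2m+1$ positive frequencies, the map
$q\mapsto(D_q(\omega_1),\dots,D_q(\omega_{2m+1}))$ is injective on all of $X$.
\end{corollary}

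\begin{proof}
The function $f=|D_{q_1}(\omega)-D_{q_2}(\omega)|^2$ is smooth in $(q_1,q_2,\omega)$
and real analytic in $\omega$. By corollary~\ref{cor:well}, at each zero with
$q_1\neq q_2$ there is a $j$ with $\partial_\omega^jf=0$ and
$\partial_\omega^{j+1}f\neq0$. By the implicit function theorem, these zeros lie on
countably many smooth graphs over open subsets of $X\times X$. So the tuples for
which injectivity fails lie in countably many smooth images of open subsets of
$\real^{2m}$. They form a null set in $\real^{2m+1}$.
\end{proof}

\subsection{Recovery of the conductivity and the storage coefficient}

Let $\sigma$ be the hydraulic conductivity and $S$ the storage coefficient. As in
\cite{BGV}, the frequency domain head $u$ and the measurement at the well are
\[
\nabla\cdot(\sigma\nabla u)-i\omega Su=\phi\ \text{ in }\Omega,\qquad
u=0\ \text{ on }\partial\Omega,\qquad M(\omega)=\int_\Omega\phi\,u .
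\]

\begin{corollary}
Consider the aquifers for which $\sigma$ is bounded below by a positive constant,
$\sigma$ is constant in $\mathcal B$, and the diffusivity $\varkappa=\sigma/S$ is a
positive constant. Assume $\sigma\in W^{2,\infty}(\Omega)$ if $d=2$ and
$\sigma\in C^4(\overline\Omega)$ if $d=3$. In this class, $M$ on an open interval of
frequencies determines both $\sigma$ and $S$.
\end{corollary}

\begin{proof}
Let $\sigma_0$ and $S_0$ be the values in the well. The potential
$q=\Delta\sigma^{1/2}/\sigma^{1/2}$ is admissible and vanishes in $\mathcal B$. The
Liouville transformation used in \cite{BGV} gives
$M(\omega)=-\sigma_0^{-1}D_q(\omega/\varkappa)$. By analyticity and
\eqref{eq:moments}, $M$ determines $\varkappa/\sigma_0=1/S_0$ and
$\varkappa^2/\sigma_0$. Hence it determines $\varkappa$, $\sigma_0$ and $D_q$, and
corollary~\ref{cor:well} gives $q$. For two aquifers with the same data,
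$\sigma_1^{1/2}-\sigma_2^{1/2}$ thus solves $(-\Delta+q)v=0$ and vanishes in
$\mathcal B$. It vanishes in $\Omega$ by unique continuation. Finally,
$S=\sigma/\varkappa$.
\end{proof}

\section{Discussion}\label{sec:disc}

In a box, neither the number of wells nor the contrast is an obstacle to
identifying the Schr\"odinger potential. The full record of one well in general
position is enough. The nonlinear problem also decouples, since the linear averages
\eqref{eq:avg} isolate one directional potential at a time, to all orders of the
Born series.

Several questions remain. The averages use analytic continuation of the data to
high energies, and we prove no stability estimate. With noisy diffusion data,
additional wells should still matter a great deal. The exceptional set of positions
has measure zero but is not explicit. The box enters through the method of images
and the lattice of modes, and our counting estimates are for $d\leq3$. Other domains
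and higher dimensions need further arguments. Finally, a variable diffusivity
$\sigma/S$ changes the principal part of the operator, and we do not know whether a
few wells of fixed profile determine it.

\appendix

\section{Lattice point estimates}\label{app:lattice}

We use the following consequence of Pick's formula. If the points of a planar
lattice in a convex set are not collinear, then the area of the set is at least half
the covolume, and the number of points is at most six times the area divided by the
covolume.

We also use the upper bound of Eskin, Margulis and Mozes
\cite[Theorem~2.3]{EMM}. Let $\mathcal Q$ range over a compact set of nondegenerate
real quadratic forms in $n$ variables, of signature $(2,1)$ or $(2,2)$. For fixed
$C$ and all $T>2$, uniformly in $\mathcal Q$,
\begin{equation}\label{eq:emm}
\#\{v\in\Z^n:\ |v|\leq T,\ |\mathcal Q(v)|\leq C\}\lesssim T^{n-2}\log T .
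\end{equation}
No irrationality of the form is required for this bound.

\subsection{Proof of the elementary counts (lemma~\ref{lem:elem})}

\begin{proof}
(i) Put $\varrho=\jb{A}^{1/2}$. If $\varrho\lesssim b^2$, packing discs of radius
$1/2b$ gives $O(b^2\varrho)=O(b^4)$ points. Otherwise, cut the annulus into sectors of
length $\ell=c(\varrho/b^2)^{1/3}\geq1$. The convex hull of a sector has area
$O(\ell^3/\varrho)$, and the covolume is $\gtrsim b^{-2}$. So for small $c$ the lattice
points of a sector are collinear. A line meets the annulus in at most two segments of
bounded length, which hold $O(b)$ points. The total is
$O(b\varrho/\ell)=O(b^{5/3}\varrho^{2/3})$.

(ii) Cut $J$ into $O(1+|J|\eta^{1/3})$ pieces of length at most $\eta^{-1/3}$. Over
one piece, the points lie in a parallelogram of area $O(1+\epsilon\eta^{-1/3})$. This
bounds their number unless they are collinear. A vertical line holds $O(1+\epsilon)$
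of them. Any other line is within $\epsilon$ of the graph of $f$ over at most two
intervals, each of length $O((\epsilon/\eta)^{1/2})$.
\end{proof}

\subsection{Proof of the bounds in three dimensions (lemma~\ref{lem:N})}

\begin{proof}
The terms of $N_k(\lambda)$ with both $|l|$ and $|l+k|$ larger than $3R$ sum to
$O(1/R)$, by the Cauchy--Schwarz inequality. By the symmetry $l\mapsto-l-k$, it
remains to treat the terms with $|l|\leq3R$.

For real $a$ and $b$ we have
$\sum_{\lambda\in\Lambda}\jb{a-\lambda}^{-1}\jb{b-\lambda}^{-1}\lesssim\jb{a-b}^{-1}\log R$.
Summing first in a coordinate in which $k$ is nonzero, we also have
\[
\sum_{|l|\leq3R}\jb{2l\cdot k+|k|^2}^{-1}\lesssim R^2\log R .
\]
This proves the first bound.

For the second, split the points $|l|\leq3R$ into cells according to the integer
parts of $|l|^2$ and $|l+k|^2$. Each integer part takes $O(R^3)$ values, so the sum
is at most $O(\log^2R)$ times the largest number of points in a cell. A cell lies in
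a shell $\Sigma=\{j\leq|l|^2<j+1\}$, with $j\leq9R^2$, and in a slab of bounded width.
Put $b=R^{1/24}$. Call a point of the cell isolated if no other lattice point of
$\Sigma$ lies within distance $b$ of it.

The balls of radius $b/2$ about the isolated points are disjoint. They lie in the
intersection of a shell and a slab, both of thickness $O(b)$. This intersection has
volume $O(Rb^2)$, because a sphere of radius $\varrho$ meets a slab of width $a$ in
area at most $2\pi\varrho a$. So there are $O(R/b)$ isolated points.

Now fix $h\in\Gamma$ with $0<|h|\leq b$, and suppose $l,l+h\in\Sigma$. Then
$l\cdot h=-|h|^2/2+O(1)$, and so $(l\cdot h)^2/|h|^2=|h|^2/4+O(1)$. The projection of
$l$ orthogonal to $h$ therefore has squared length $j-|h|^2/4+O(1)$, and it determines
$l$ up to $O(1)$ choices. The projected lattice has minimal distance $\gtrsim1/b$,
because the cross products $l\times h$ lie in a fixed lattice.
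Lemma~\ref{lem:elem}(i) gives $O(b^4R^{2/3})$ points for each $h$. Altogether a cell
has $O(R/b+b^7R^{2/3})=O(R^{23/24})$ points.
\end{proof}

\subsection{Construction of the frequencies (lemma~\ref{lem:P})}

\begin{proof}
By the pigeonhole principle, for $0<\epsilon\leq1$ and large $T$ there are
$\gtrsim\epsilon T^{d-1}$ points $h\in\Gamma$ with $|h|\leq T$ and
$|h\cdot\delta|\leq\epsilon$. Adding such points to $p_0$, we find
$p^{(\nu)}\in\Gamma$ with $p^{(\nu)}\cdot\delta\to\theta|\delta|^2$ and with
$R=|p^{(\nu)}|\geq2^\nu$ as large as we wish. The set
\[
P^0=p^{(\nu)}+\{h\in\Gamma:\ |h|\leq R/2,\ |h\cdot\delta|\leq1/\log R\}
\]
satisfies (a) and $R^{d-1}/\log R\lesssim|P^0|\lesssim R^{d-1}$. On $P^0$ we have
$|p|^2=|p^\perp|^2+O(1)$, and $p\mapsto p^\perp$ is injective. If $d=2$, then
$|p^\perp|^2=cN^2$ with a fixed $c>0$ and a positive integer $N\asymp R$. Each $N$
comes from at most two points.

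\emph{Proof of (b) and (c).} The number of pairs in $P^0$ with
$\bigl||p|^2-|p'|^2\bigr|\leq1$ is $O(R^{d-1}\log R)$. For $d=2$ this holds because
such a pair has a common $N$. For $d=3$ it is \eqref{eq:emm} for the form
$|p^\perp|^2-|p'^\perp|^2$. By the Cauchy--Schwarz inequality, the numbers $|p|^2$ meet
$\gtrsim R^{d-1}/\log^3R$ of the intervals $[j,j+1)$. We keep one point for each such
$j$ of the more frequent parity, and call the resulting set $P$. This gives (b), and
(c) follows from lemma~\ref{lem:N}.

\emph{Proof of (d).} We claim that
\begin{equation}\label{eq:shellsum}
\sum_{p\in P}|S_p(W)|\lesssim WR\log R .
\end{equation}
This is trivial if $W\geq c_0R^2$ for a fixed small $c_0$. Otherwise, $l\in S_p(W)$
implies $|l|^2/N^2=c+O(W/R^2)\in[c/2,2c]$. Cover this range by $O(W)$ intervals of
length $R^{-2}$. In an interval with center $c'$ we have $|l|^2-c'N^2=O(1)$, and
\eqref{eq:emm} gives $O(R\log R)$ pairs $(l,N)$. This proves \eqref{eq:shellsum}.

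Summing over dyadic $W$ gives $\sum_{p\in P}N_0(|p|^2)\lesssim R\log R$. We remove from
$P$ the $O(R/\log^4R)$ points with $N_0(|p|^2)>\log^5R$. Then (b) still holds, and (d)
follows.

\emph{Proof of (e).} Since $W\leq R^{1/2}$, each $l$ belongs to $O(1)$ of the shells
$S_p(W)$. It is therefore enough to show that the set $Z$ of all $l$ with
$l,l+k\in S_p(W)$ for some $p\in P$ has $O(RW|k|^{-1/3})$ elements. We may assume
$|k|\lesssim R$, as $Z$ is otherwise empty.

On $Z$ we have $\bigl|2l\cdot k+|k|^2\bigr|\leq2W$. So $Z$ lies in a rectangle with
sides $O(R)$ and $2W/|k|$, and $|Z|\lesssim R(1+W/|k|)$. This is enough if $|k|\leq CW$,
for any fixed $C$. If $Z$ is not collinear, then $|Z|\lesssim RW/|k|$, which is also
enough.

It remains to consider the case where $|k|>CW$ with $C$ large, $|Z|\geq2$, and $Z$
lies on a line with primitive direction $h\in\Gamma$. Then $|h\cdot k|\leq2W$, so the
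component of $k$ normal to the line is at least $|k|/2$. Hence one of $Z$ and $Z+k$
lies on a lattice line $l_0+\Z h$ whose distance $a$ from the origin satisfies
$|k|/4\leq a\lesssim R$. Put $f(t)=c^{-1/2}|l_0+th|$. Each point of that set gives a
pair $(j,N)$ with $|N-f(j)|\lesssim W/R$. Here $j$ lies in at most two intervals of
length $O(R/|h|)$, on which $|l_0+th|\asymp R$ and $f''\asymp|h|^2a^2/R^3$.
Lemma~\ref{lem:elem}(ii) now gives
\[
|Z|\lesssim a^{2/3}\bigl(W+RW^{1/2}/a\bigr)\lesssim RWa^{-1/3}\lesssim RW|k|^{-1/3}.
\qedhere
\]
\end{proof}

\section{Proof that the record determines the mean (lemma~\ref{lem:mean})}\label{app:mean}

\begin{proof}
We first show that if two admissible potentials with different means have the same
record at $x$, then the free record, continued to complex times, satisfies
\begin{equation}\label{eq:small}
R^{-3}\int_I|h_0(R^{-2}+it)|^2\,dt\to0\qquad\text{as }R\to\infty
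\end{equation}
for some compact interval $I\subset(0,\infty)$ with distinct rational ends. We then
show that for each $I$, \eqref{eq:small} holds only on a null set of $x$. Here $R$
runs through the integers.

\emph{Step 1.} Let $c_1\neq c_2$ be the means. Fix a large $\tau$ and put
$U(\lambda)=(F_{c_1}-F_{c_2})(\lambda+i\tau)$. We have $F_{q_1}=F_{q_2}$ and
$F_{q_j}(\zeta)=F_{c_j}(\zeta)+F_{q_j-c_j}(\zeta-c_j)$. So \eqref{eq:paths} and
\eqref{eq:pathbound} give
\[
|U(\lambda)|\lesssim\sum_{j=1,2}\sum_{k\neq0}|\hq_j(k)|\,N_k(\lambda-c_j).
\]
Integrating the first bound of lemma~\ref{lem:N} over translates of the integers, and
multiplying by the second, we get
$\int_{|\lambda|\leq R^2}|U|^2\lessapprox R^{3-1/24}$. Thus
$\jb{\lambda}^{-\beta}U\in L^2(\real)$ for some $0<\beta<3/4$.

Let $\mu$ be the spectral measure of $H_0$ at $x$, so that
$h_0(t)=\int e^{-t\lambda}d\mu(\lambda)$ and $\mu([0,\lambda])\lesssim\lambda^{3/2}$.
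Then $U=f*\mu$, where
\[
f(\lambda)=\frac1{c_1-\lambda-i\tau}-\frac1{c_2-\lambda-i\tau}
=i\int_0^\infty e^{it\lambda-t\tau}\bigl(e^{-itc_1}-e^{-itc_2}\bigr)\,dt .
\]
Choose $I$ and $\chi\in C_c^\infty(0,\infty)$ so that $\chi=1$ near $I$ and the Fourier
transform $\widehat f$ has no zero on the support of $\chi$. Convolving $U$ with the
Schwartz function whose transform is $\chi/\widehat f$, we find that $\chi\widehat\mu$
belongs to the Sobolev space $H^{-\beta}(\real)$.

Let $\psi$ be a Schwartz function equal to $e^{-\lambda}$ for $\lambda\geq0$. Then
$h_0(R^{-2}+it)$ is the Fourier transform of $\psi(\lambda/R^2)\mu$. It is the
convolution of $\widehat\mu$ with a Schwartz approximate identity at scale $R^{-2}$.
The part $\chi\widehat\mu$ contributes $O(R^{2\beta})$ in $L^2$, and the part
$(1-\chi)\widehat\mu$ contributes $O(1)$ on $I$. This proves \eqref{eq:small}.

\emph{Step 2.} By separation of variables,
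\[
h_0(R^{-2}+it)=\prod_{j=1}^3\frac{\vartheta_j(t,0)-\vartheta_j(t,2x_j)}{2L_j},\qquad
\vartheta_j(t,y)=\sum_{l\in\Gamma_j}e^{-(R^{-2}+it)l^2+ily}.
\]
For fixed $j$, write $|\vartheta_j(t,y)|^2=\sum_{k\in\Gamma_j}a_k(t)e^{iky}$. Then
$a_0\asymp R$, and Poisson summation gives
\[
|a_k(t)|=\Bigl|\sum_{l\in\Gamma_j}e^{-((l+k)^2+l^2)/R^2}e^{-2itlk}\Bigr|
\lesssim Re^{-k^2/2R^2}\sum_{m\in2L_j\Z}e^{-R^2(2tk-m)^2/8}.
\]
Hence $\int_I|a_k|\,dt\lesssim e^{-k^2/2R^2}$ for $k\neq0$, and
$\int_I\sup_y|\vartheta_j|^2\,dt\lesssim R$. By Chebyshev's inequality there is a set
$I_R\subset I$, with $|I_R|\geq|I|/2$, on which $\sup_y|\vartheta_j|^2\lesssim R$ for all
three $j$.

Put $Y_j(t,x_j)=R^{-1}|\vartheta_j(t,0)-\vartheta_j(t,2x_j)|^2$. For $t\in I_R$ and large
$R$, this function is uniformly bounded, and its mean over $x_j$ is bounded below by a
positive constant. Its coefficient at $e^{2ikx_j}$, $k\neq0$, is
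$a_k(t)/R+O(R^{-1/2})$, which tends to zero in $L^1(I_R)$. Therefore the functions
\[
Z_R(x)=\int_{I_R}Y_1Y_2Y_3\,dt
\]
are uniformly bounded, have means at least some $c>0$, and each of their other
Fourier coefficients tends to zero. It follows that $\liminf\int_GZ_R\geq c|G|$ for
every measurable $G\subset\Omega$. If $G$ is the set where \eqref{eq:small} holds, then
$\int_GZ_R\to0$ by dominated convergence. Hence $|G|=0$.
\end{proof}

\end{document}
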